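# THE COMPLEXITY OF DIMENSION REDUCTION IN REGRESSION UNDER AN ARBITRARY COVARIATE DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

We study the cost of computing a sufficient dimension reduction when no linearity, ellipticity or moment condition is placed on the covariate. We consider regressions whose conditional probabilities have semialgebraic level sets of bounded complexity. A calibration procedure based on one Gaussian kernel is shown to estimate these probabilities to accuracy $\varepsilon$, under every covariate distribution, from a sample of size $\exp(\operatorname{polylog}(R/\varepsilon))$, where $R$ is the scale of the covariate. Under mild regularity conditions it yields the central subspace and its dimension in quasi-polynomial time. We also show that a cost of this form is unavoidable for statistical query algorithms. The cost is polynomial for one index and superpolynomial for two, and the worst power of the logarithm over Lipschitz semialgebraic links with $d$ indices is $2^{\Theta(d)}$. Both bounds come from a one-sided approximation problem for semialgebraic functions.

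**1. Introduction.** Let $X$ be a covariate vector in $\mathbb R^m$ and let $Y$ be a response. *Sufficient dimension reduction* (SDR) seeks a matrix $B$ with $d$ orthonormal columns such that

$$Y\perp\!\!\!\perp X\mid B^TX. \tag{1}$$

The smallest column space with this property, when there is one, is the *central subspace* [4, 21]. Inverse regression estimates it by solving an eigenproblem, but relies on linearity or ellipticity conditions on $X$. Fukumizu, Bach and Jordan [12] showed that these conditions are statistically unnecessary. Their consistency theorem, however, concerns the global minimizer of a nonconvex criterion, and it takes the dimension $d$ as known. Later methods that avoid ellipticity [13, 22, 30] either solve a nonconvex problem or smooth in $\mathbb R^m$, which in general takes a sample exponential in $m$. This leaves a basic question: can the central subspace be *computed*, for large $m$, without conditions on the shape of the covariate distribution?

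Much is known when that distribution has a special form. For Gaussian covariates the complexity is described by the generative leap [5]. There are efficient methods when the density is known or belongs to a parametric family [31], and there are efficient classifiers for log-concave covariates [7]. This work also shows that the link must be restricted in some way. Rapidly oscillating links are hard to learn under lattice assumptions even when $X$ is Gaussian [28].

Far less is known for arbitrary covariates. A monotone link with one index can be learned in polynomial time [17]. Kernel regression handles more general links and arbitrary noise, but its known guarantees for nonsmooth links require a sample exponential in a power of $R/\varepsilon$, where $R$ bounds $\|X\|$ [15, 26]. For $R$ of order $\sqrt m$ this is exponential in a power of $m$. Quasi-polynomial algorithms are known for intersections of a few halfspaces with small weights or a margin [19, 20]; see also [1, 25]. These results concern noiseless labels. In SDR the objects of interest are conditional probabilities such as $P(Y\le y\mid X)$, which are observed only through binary outcomes with unknown and nonconstant variance.

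In this paper, we determine the form of the complexity for a large class of regressions, which we call *tame*. The level sets of a tame regression come from a fixed semialgebraic family, which the statistician need not know. The class contains location-scale models with semialgebraic location and scale and any bounded error density. It contains piecewise rational links, and rectified linear networks of fixed size, followed by an unknown piecewise monotone transformation. It also contains all Lipschitz single-index models with boundedly many turning points. We prove three results.

First, a tame regression can be estimated to accuracy $\varepsilon$ from $\exp(\operatorname{polylog}(R/\varepsilon))$ observations, whatever the distribution of $X$ (Theorem 5). The sample size does not depend on $m$, and the running time is linear in $m$. Second, under regularity conditions of the kind used by gradient methods, the central subspace and its dimension can be computed in quasi-polynomial time (Theorem 6). Third, no statistical query algorithm does essentially better (Theorem 10). For a fixed Lipschitz semialgebraic link with an even number $d$ of indices, and with $R$ and $1/\varepsilon$ polynomial in $m$, the worst-case cost of estimating the regression lies between

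$$\exp\{c(\log m)^{1+2^{d/2-1}}\}\qquad\text{and}\qquad \exp\{C(\log m)^{2^{d+2}}\}.$$

For $d=2$ the lower bound also applies to finding the central subspace. For $d=1$ the problem is solvable in polynomial time (Proposition 4).

Our approach replaces approximation of the regression function $f$ by a much weaker requirement. Kernel regression needs a function in the reproducing kernel Hilbert space (RKHS) that is close to $f$. We need, for each level $v$, only a function that has essentially the sign of $f-v$, however large it may be. Such functions can be exponentially cheaper. The main mathematical result (Theorem 7) is that for every continuous semialgebraic $\Gamma$ on a cube, the inequality $\Gamma P\ge|\Gamma|-\varepsilon$ has a polynomial solution $P$ of degree $\operatorname{polylog}(1/\varepsilon)$. The lower bound comes from the dual of the same inequality.

Several ingredients are borrowed. The procedure is a form of Vovk's defensive forecasting [29] with the hedging step of Foster and Hart [11]; see [10] for recent developments. The principle that calibration against a class of functions [16] gives an accurate regression under a weak learning condition is due to Globus-Harris et al. [14]. Lemma 9 adapts the constructions of Newman [24] and of Beigel, Reingold and Spielman [2]. The subspace is extracted from gradients as in [13]. Lemma 11 is a quantitative form of the obstruction of Minsky and Papert [23]; see also [27]. The embedding of a moment-matching law in a random subspace follows [8]. The closest earlier lower bounds that we know concern correlational queries only [9] or allow an arbitrary noise function [6], whereas our link is fixed and piecewise linear. The new ingredients are the induction over algebraic sets in Theorem 7 and the iterated construction in Lemma 12.

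We do not claim that the procedure is practical. Its sample size is far larger than what suffices with unlimited computation, and the constants depend on the semialgebraic family.

Section 2 introduces multipliers, tame regressions and the procedure. Section 3 gives examples. The upper bounds are stated and proved in Section 4, and the lower bound in Section 5. Section 6 discusses what remains open. One step of the lower bound is deferred to the Appendix.

**2. Kernel calibration for regression.** Throughout, $R\ge2$, $L\ge1$ and $D_R=\{x:\|x\|\le R\}$. The set of $m\times d$ matrices with orthonormal columns is $\mathbb S^m_d$. For a polynomial $P$, we write $\|P\|_1$ for the sum of the absolute values of its coefficients. A set is *semialgebraic* if it is a finite Boolean combination of polynomial inequalities, and a function is semialgebraic if its graph is.

2.1. *Characterization of the regression by multipliers.* Let $Z\in[0,1]$ be a function of $Y$, and let $f(x)=E[Z\mid X=x]$. Let $\mathcal H$ be the RKHS of the kernel

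$$k(x,x')=\exp\{-\|x-x'\|^2/(2R^2)\}\,1_{D_R}(x)1_{D_R}(x').$$

We say that $f$ has *multipliers of norm $A$ and error $\varepsilon$* if there is a function $\eta\ge0$ with $\int_{D_R}\eta\,dP_X\le\varepsilon$, and for every $v\in[0,1]$ there is $\varphi_v\in\mathcal H$ with $\|\varphi_v\|_{\mathcal H}\le A$, such that

$$(f(x)-v)\varphi_v(x)\ge|f(x)-v|-\eta(x)\qquad\text{for $P_X$-almost all }x\in D_R. \tag{2}$$

To see the use of this notion, let $V$ be a forecast of $Z$ that is computed from $X$ and takes finitely many values. Taking $v=V$ in (2) and averaging gives

$$E[|f(X)-V|\,1_{D_R}(X)]\le\varepsilon+A\sum_v\big\|E[(Z-v)1\{V=v\}k(\cdot,X)]\big\|_{\mathcal H}.$$

For a calibrated forecast, the sum measures the conditional cross-covariance of $Z$ and $k(\cdot,X)$ given $V$. Thus $A$ quantifies how well a conditional covariance criterion, of the kind introduced in [12], detects a failure of sufficiency. The difference is that we condition on a scalar forecast instead of a projection, and this criterion can be made small without any search.

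Our multipliers will be polynomials, up to the weight $w(x)=\exp\{(1-\|x\|^2/R^2)/2\}$. Note that $1\le w\le2$ on $D_R$.

PROPOSITION 1. *Let $B\in\mathbb S^m_d$ and let $P$ be a polynomial on $\mathbb R^d$ of degree at most $K$. Then $\varphi(x)=w(x)P(B^Tx/R)1_{D_R}(x)$ belongs to $\mathcal H$, and $\|\varphi\|_{\mathcal H}\le2\sqrt{K!}\,\|P\|_1$.*

PROOF. Put $u=x/R$. On $D_R$ the kernel is $e^{-\|u\|^2/2}e^{-\|u'\|^2/2}\sum_j\langle u^{\otimes j},u'^{\otimes j}\rangle/j!$. Hence $e^{-\|u\|^2/2}\langle T,u^{\otimes j}\rangle$ has norm at most $\sqrt{j!}\,\|T\|$ for every tensor $T$. Each monomial in $B^Tu$ is of this form, with $T$ a tensor product of unit vectors. □

2.2. *Tame regressions.* Let $\Gamma:\mathbb R^d\times\mathbb R^{d'}\to\mathbb R$ be continuous and semialgebraic. We call $f$ *$(\Gamma,L)$-tame on $D_R$* if there are $B\in\mathbb S^m_d$ and a function $\bar\kappa\ge0$ with $\int_{D_R}\bar\kappa\,dP_X\le L$ for which the following holds. For every $v\in[0,1]$ there is $\theta_v\in\mathbb R^{d'}$ with $\|\theta_v\|\le L$ such that

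$$f(x)-v=\kappa_v(x)\,\Gamma(B^Tx,\theta_v),\qquad 0\le\kappa_v(x)\le\bar\kappa(x), \tag{3}$$

for $P_X$-almost all $x\in D_R$.

In words, $f-v$ has the sign of a member of a fixed semialgebraic family, and is small where that member is small. The map $v\mapsto\theta_v$ is otherwise arbitrary, so the class is infinite-dimensional. When $\bar\kappa$ is constant, nothing is required of $P_X$.

2.3. *Kernel calibration procedure.* Let $(X_i,Z_i)$, $1\le i\le n$, be an i.i.d. sample. Put $N=\lceil\sqrt n\rceil$ and $\mathcal V=\{0,1/N,\dots,1\}$. We maintain one function $F_{i,v}\in\mathcal H$ for each $v\in\mathcal V$, starting from $F_{0,v}=0$.

At step $i$ we define a probability $\pi_i(\cdot\mid x)$ on $\mathcal V$ from the numbers $c_v=F_{i-1,v}(x)$. If $c_0\le0$, it is the point mass at $0$. If $c_0>0$ and $c_1\ge0$, it is the point mass at $1$. Otherwise, let $v$ be the smallest grid point with $c_{v+1/N}\le0$, and let $\pi_i(\cdot\mid x)$ be the probability on $\{v,v+1/N\}$ under which $c$ has mean zero. We then update

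$$F_{i,v}=F_{i-1,v}+\pi_i(v\mid X_i)(Z_i-v)k(\cdot,X_i). \tag{4}$$

The estimator is

$$\hat f(x)=\frac1n\sum_{i=1}^n\sum_{v\in\mathcal V}v\,\pi_i(v\mid x).$$

It depends on the covariates only through kernel evaluations, and it is computed in $O(n^2m)$ arithmetic operations. It uses no knowledge of $d$, $\Gamma$ or $L$.

PROPOSITION 2. *If $f$ has multipliers of norm $A$ and error $\varepsilon$, then*

$$E\int_{D_R}|\hat f-f|\,dP_X\le\varepsilon+4An^{-1/4}.$$

PROOF. In each of the three cases defining $\pi_i$, and for every $z\in[0,1]$,

$$\sum_v\pi_i(v\mid x)(z-v)c_v\le\max_v|c_v|/N.$$

Indeed, the sum is nonpositive in the first two cases, and in the third it equals $\pi_i(v+1/N\mid x)|c_{v+1/N}|/N$.

Let $S_i^2=\sum_v\|F_{i,v}\|_{\mathcal H}^2$. Since $k(x,x)\le1$, we have $|c_v|\le S_{i-1}$. Expanding the squares in (4) gives

$$S_i^2\le S_{i-1}^2+2S_{i-1}/N+1.$$

By induction $S_i\le\sqrt i+i/N$, so $S_n\le2\sqrt n$. The reproducing property and the Cauchy–Schwarz inequality now give

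$$\sum_{i,v}\pi_i(v\mid X_i)(Z_i-v)\varphi_v(X_i)=\sum_v\langle F_{n,v},\varphi_v\rangle_{\mathcal H}\le S_nA\sqrt{N+1}\le4An^{3/4}.$$

The rule $\pi_i$ depends only on the first $i-1$ observations, so in expectation we may replace $Z_i$ by $f(X_i)$. By (2),

$$\frac1n\sum_iE\int_{D_R}\sum_v\pi_i(v\mid x)|f(x)-v|\,dP_X(x)\le\varepsilon+4An^{-1/4}.$$

Jensen's inequality completes the proof. □

To estimate the central subspace, fix a measurable function $k_{\mathcal Y}(y,y')$ with values in $[0,1]$, such as a Gaussian kernel or $1\{y\le y'\}$. Put

$$f_y(x)=E[k_{\mathcal Y}(Y,y)\mid X=x].$$

We use $3n$ observations. The first $n$ define the estimators $\hat f_y$. The next $n$ supply covariates $X_i'$, and the last $n$ supply responses $Y_i'$. For a step size $\tau\le1$, let $G_i\in\mathbb R^m$ have coordinates

$$\tau^{-1}\{\hat f_{Y_i'}(X_i'+\tau e_j)-\hat f_{Y_i'}(X_i')\}\,1_{D_{R-1}}(X_i'),\qquad1\le j\le m,$$

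each truncated to $[-L,L]$. Let $\widehat M=n^{-1}\sum_iG_iG_i^T$. Given a threshold parameter $\lambda$, we let $\hat d$ be the number of eigenvalues of $\widehat M$ exceeding $\lambda/2$, and we let $\widehat\Pi$ be the projection onto the corresponding eigenvectors. The total cost is polynomial in $n$ and $m$.

**3. Examples.** Most tame regressions of interest arise from the following proposition.

PROPOSITION 3. *Let $f(x)=\sigma(G(B^Tx,\theta))$, where $G$ is continuous and semialgebraic. Suppose that $\sigma:\mathbb R\to[0,1]$ is $L_0$-Lipschitz, $L_0\ge1$, and that $\sigma-v$ changes sign at most $s\ge1$ times for each $v$. Then $f$ is $(\Gamma,L)$-tame on $D_R$ for every $P_X$. Here $\Gamma$ depends only on $G$ and $s$, and $L$ is bounded by a polynomial in $R$, $\|\theta\|$ and $L_0$.*

PROOF. Let $T$ bound $|G(t,\theta)|$ for $\|t\|\le R$. A continuous semialgebraic function has polynomial growth ([3], Proposition 2.6.2), so $T$ may be taken polynomial in $R$ and $\|\theta\|$. Let $c_1,\dots,c_s$ be zeros of $\sigma-v$ that mark its sign changes in $[-T,T]$, padded with copies of $T+1$. For a suitable $\omega=\pm1$ and all $|u|\le T$,

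$$(\sigma(u)-v)\,\omega\prod_i(u-c_i)\ge0,\qquad|\sigma(u)-v|\le L_0\min_i|u-c_i|. \tag{5}$$

The function $\Gamma=\omega\prod_i\operatorname{sign}(G-c_i)\cdot\min_i|G-c_i|$ is continuous and semialgebraic in $(t,\theta,\omega,c)$. It satisfies (3) with $\bar\kappa=L_0$. □

For instance, suppose that $Y=a(B^TX)+b(B^TX)U$. Let $a$ and $b>0$ be continuous and semialgebraic, and let $U$ be independent of $X$ with a bounded density. Then $P(Y\le y\mid X)$ has the above form, with $G=(y-a)/b$ and with $\sigma$ the distribution function of $U$. An unknown increasing transformation of $Y$ only relabels $y$. Very large thresholds $y$ can be excluded through the choice of $k_{\mathcal Y}$. For a binary response, $G$ may be any rectified linear network of fixed architecture, with $\theta$ its weights.

Discontinuous regressions are also allowed. Suppose that $f$ is constant on each cell cut out by $q$ affine functions $\ell_j(B^Tx)$, and that each $\ell_j(B^TX)$ has a bounded density. We take $\Gamma$ to be $\min_j|\ell_j|^{1/2}$ times a parameter attached to the cell. Then (3) holds with $\bar\kappa=\max_j|\ell_j|^{-1/2}$, which is integrable.

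For a single index the multipliers can be written down.

PROPOSITION 4. *Let $f(x)=\sigma(b^Tx)$ with $\|b\|=1$ and with $\sigma$ as in Proposition 3. There is an absolute constant $C$ such that, for $0<\varepsilon<1$ and every $P_X$, the condition $n\ge(CsRL_0/\varepsilon)^{4s+4}$ implies $E\int_{D_R}|\hat f-f|\,dP_X\le\varepsilon$.*

PROOF. Use (5) with $T=R$. Put $\delta=\varepsilon/(2L_0)$ and $\varphi_v=w\,\omega\prod_i\{(b^Tx-c_i)/\delta\}$ on $D_R$. The product $(f-v)\varphi_v$ is nonnegative. It is at least $|f-v|$ unless some $|b^Tx-c_i|<\delta$, and in that case $|f-v|\le\varepsilon/2$. Proposition 1 gives $A\le2\sqrt{s!}\,((2R+1)/\delta)^s$. Now apply Proposition 2. □

With two indices this construction breaks down, because no polynomial is positive exactly on a quadrant. The next two sections show what the quadrant costs.

**4. Complexity of kernel calibration.** In this section, $C$ denotes constants that depend only on $\Gamma$ and on objects constructed from it.

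4.1. *Main results.* Put $a=2^{d+d'+1}$.

THEOREM 5. *Let $f$ be $(\Gamma,L)$-tame on $D_R$, and let $0<\varepsilon<1/2$. For every $m$ and every distribution of $X$,*

$$n\ge\exp\{C\log^a(RL/\varepsilon)\}\qquad\text{implies}\qquad E\int_{D_R}|\hat f-f|\,dP_X\le\varepsilon.$$

To control the error on all of $\mathbb R^m$, take $R$ to be the upper $\varepsilon$-quantile of $\|X\|$. Only $\log R$ enters the bound, so covariates with Cauchy tails are covered.

The following assumptions are used for the central subspace.

(A-1) Relation (1) holds with $B\in\mathbb S^m_d$. For every $y$, the function $f_y$ depends only on $B^Tx$ and is $(\Gamma,L)$-tame on $D_R$.

(A-2) The covariate has a density, and $\sup_S|P(X+u\in S)-P(X\in S)|\le L\|u\|$ for all $u$. Each $f_y$ is $L$-Lipschitz on $D_R$, and

$$E[\|\nabla f_y(X+u)-\nabla f_y(X)\|\,1_{D_{R-1}}(X)]\le L\|u\|\qquad(\|u\|\le1).$$

(A-3) For an independent copy $Y'$ of $Y$, the $d$th largest eigenvalue of

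$$M=E[\nabla f_{Y'}(X)\nabla f_{Y'}(X)^T1_{D_{R-1}}(X)]$$

is at least $\lambda\in(0,1]$.

THEOREM 6. *Under (A-1)–(A-3), the column space of $B$ is the central subspace. Let $0<\delta<1/2$ and $\tau=\delta^2\lambda/(50m^{3/2}L^3)$. If*

$$n\ge\exp\{C\log^a(mRL/(\delta\lambda))\},$$

*then, with probability at least $1-\delta$, we have $\hat d=d$ and $\|\widehat\Pi-BB^T\|_F\le\delta$.*

The procedure therefore runs in time $\exp(\operatorname{polylog}m)$ whenever $R$, $L$, $1/\lambda$ and $1/\delta$ are polynomial in $m$.

The first part of (A-2) says that the density has bounded variation. It holds for uniform distributions on cubes and balls, and for multivariate $t$ distributions. It holds with $L=1/\sigma$ for any random vector plus independent $N(0,\sigma^2I)$ noise, so that noise of size $m^{-100}$ is enough.

The condition on gradients holds if $\nabla f_y$ is Lipschitz. It also holds, with a polynomially larger $L$, if $f_y$ is piecewise linear with boundedly many pieces. Indeed, the first part of (A-2) bounds all one-dimensional marginal densities by $L$, so the segment from $X$ to $X+u$ meets a given hyperplane with probability at most $L\|u\|$.

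Both theorems rest on the following result.

THEOREM 7. *Let $\Gamma$ be a continuous semialgebraic function on $I=[-1,1]^p$, $p\ge1$. For every $0<\varepsilon<1/2$ there is a polynomial $P$ such that*

$$\Gamma P\ge|\Gamma|-\varepsilon\quad\text{on }I, \tag{15}$$

*with $\deg P\le C\log^{2^{p-1}}(1/\varepsilon)$ and $\|P\|_1\le\exp\{C\log^{2^p}(1/\varepsilon)\}$.*

4.2. *Proof of the multiplier theorem.* We use two standard facts from [3].

The first is the Łojasiewicz inequality (Corollary 2.6.7 there). If $F$ and $G$ are continuous semialgebraic functions on a compact semialgebraic set, and $G=0$ wherever $F=0$, then $|G|^{N_0}\le C|F|$ for some $N_0$ and $C$. Applied on $I\times I$, it shows that $\Gamma$ is Hölder continuous.

The second concerns real algebraic sets (Section 2.8 there). Such a set is a finite union of irreducible components. The ideal of an irreducible set is prime, and a proper algebraic subset of an irreducible set has smaller dimension.

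The proof is an induction over algebraic sets of increasing dimension. Lemma 8 describes the sign of $\Gamma$ on such a set, away from a smaller one. Lemma 9 turns that description into a polynomial.

LEMMA 8. *Let $\mathcal Z\subset\mathbb R^p$ be an algebraic set of dimension $i\ge1$. There are polynomials $Q_1,\dots,Q_q$ and a map $s:\{\pm1\}^q\to\{-1,0,1\}$ with the following properties. The set $\mathcal Z\cap\{\prod_jQ_j=0\}$ has dimension less than $i$, and*

$$\operatorname{sign}\Gamma=s(\operatorname{sign}Q_1,\dots,\operatorname{sign}Q_q)$$

*at all other points of $\mathcal Z\cap I$.*

PROOF. Let $\mathcal Z_1,\dots,\mathcal Z_r$ be the irreducible components of dimension $i$, and let $\mathcal Z_0$ be the union of the others. Choose polynomials $H_c\ge0$ with zero sets $\mathcal Z_c$, for $0\le c\le r$. For $c\ge1$, let $E_c$ be the product of the $H_{c'}$ with $c'\notin\{0,c\}$.

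Let $F_1,F_2,\dots$ be finitely many polynomials whose signs determine the sign of $\Gamma$ on $I$. Put $F_{lc}=1$ if $F_l$ vanishes identically on $\mathcal Z_c$, and put $F_{lc}=F_l$ otherwise. We take as the $Q_j$ the polynomials

$$H_0,\qquad E_c-\sum_{c'\ne c}E_{c'}\quad(1\le c\le r),\qquad\sum_{c=1}^rE_cF_{lc}\quad(l\ge1).$$

On $\mathcal Z_c$ with $c\ge1$, these reduce to $H_0$, $\pm E_c$ and $E_cF_{lc}$. By primality, their product does not vanish identically on $\mathcal Z_c$. This gives the bound on the dimension.

A point of $\mathcal Z$ at which none of them vanishes lies in some $\mathcal Z_c$ with $c\ge1$. Exactly one polynomial of the second group is positive there, and it identifies $c$. The third group then gives the signs of the $F_{lc}$, and hence those of the $F_l$. □

LEMMA 9. *Let $s:\{\pm1\}^q\to\{-1,0,1\}$ and $0<\alpha\le1/2$. There is a polynomial $T$ on $\mathbb R^q$ with $\deg T\le C_q\log(1/\alpha)$ and $\|T\|_1\le\exp\{C_q\log^2(1/\alpha)\}$ that has the following properties on $[-1,1]^q$.*

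(i) *Either $|T(u)|\le\alpha$, or all $u_j\ne0$ and $s(\operatorname{sign}u)T(u)\ge0$.*

(ii) *If $\min_j|u_j|\ge\alpha$ and $s(\operatorname{sign}u)\ne0$, then $s(\operatorname{sign}u)T(u)\ge1/\alpha$.*

PROOF. Let $b=\lceil4q\log_2(1/\alpha)\rceil$ and $K=q(b+1)$. Define

$$S(u)=u^{2K}\prod_{l=0}^b\Big(\frac{u+2^{-l}}2\Big)^{2q},\qquad T(u)=\alpha^{-7qK}\sum_{\sigma\in\{\pm1\}^q}s(\sigma)\prod_{j=1}^qS(\sigma_ju_j).$$

Since $\deg S=4K$ and $\|S\|_1\le1$, the bounds on the degree and the norm hold.

On $[-1,1]$ we have $0\le S(u)\le u^{2K}$. On $[\alpha,1]$ we have $S(u)\ge(u^2/2)^{2K}\ge\alpha^{6K}$. If $2^{-b}\le u\le1$, some $2^{-l}$ with $l\le b$ lies in $[u/2,u]$, and then $|2^{-l}-u|\le(2^{-l}+u)/3$. Hence $S(-u)\le9^{-q}S(u)$ in this range.

If some $|u_j|<2^{-b}$, then since $2^{-b}\le\alpha^{4q}$,

$$|T(u)|\le2^q\alpha^{-7qK}\alpha^{8qK}\le\alpha.$$

Otherwise put $W=\prod_jS(|u_j|)$. The terms with $\sigma\ne\operatorname{sign}u$ contribute at most $\{(1+9^{-q})^q-1\}W\le W/2$ to the sum. Thus

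$$s(\operatorname{sign}u)T(u)\ge\alpha^{-7qK}W/2\qquad\text{whenever }s(\operatorname{sign}u)\ne0.$$

This proves (i). Under the hypothesis of (ii), we have $W\ge\alpha^{6qK}$, and $\alpha^{-qK}/2\ge1/\alpha$. □

PROOF OF THEOREM 7. We may assume that $|\Gamma|\le1$. Write $\ell=\log(1/\varepsilon)$. We prove the following claim by induction on $i$: for every algebraic set $\mathcal Z$ of dimension at most $i$, inequality (15) can be achieved on $\mathcal Z\cap I$ with

$$\deg P\le C\ell^{2^{i-1}},\qquad\|P\|_1\le\exp(C\ell^{2^i}),$$

where $C$ does not depend on $\varepsilon$. The theorem is the case $\mathcal Z=\mathbb R^p$. For $i=0$ the set is finite, and one fixed polynomial interpolates $\operatorname{sign}\Gamma$ on it.

Let $\mathcal Z$ have dimension $i\ge1$. Take $Q=(Q_1,\dots,Q_q)$ and $s$ from Lemma 8, scaled so that $|Q_j|\le1$ on $I$. Let $\mathcal Z'$ be the union of $\mathcal Z\cap\{\prod_jQ_j=0\}$ and the origin. By the induction hypothesis, there is a polynomial $P'$ with

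$$\Gamma P'\ge|\Gamma|-\varepsilon/3\quad\text{on }\mathcal Z'\cap I,\qquad\deg P'\le H,\qquad\|P'\|_1\le e^H.$$

Here $H=C\ell^{2^{i-1}}$, and we may suppose that $H\ge\log(3/\varepsilon)$.

On $I$, the polynomial $P'$ is bounded by $e^H$ and has Lipschitz constant at most $He^H$. Since $\Gamma$ is Hölder continuous, there is $\delta=e^{-CH}$ such that

$$\Gamma P'\ge|\Gamma|-2\varepsilon/3\qquad\text{at points of $I$ within distance $\delta$ of }\mathcal Z'\cap I. \tag{16}$$

The Łojasiewicz inequality on $\mathcal Z\cap I$ gives $\operatorname{dist}(\cdot,\mathcal Z'\cap I)^{N_0}\le C|\prod_jQ_j|$. We can therefore choose $\alpha=e^{-C'H}$, with $\alpha\le\varepsilon/3$ and $1/\alpha\ge e^H+1$, such that

$$\min_j|Q_j|\ge\alpha\qquad\text{at points of $\mathcal Z\cap I$ farther than $\delta$ from }\mathcal Z'\cap I. \tag{17}$$

Let $T$ be given by Lemma 9 for this $\alpha$, and set $P=P'+T(Q)$. By part (i) of that lemma, $\Gamma\,T(Q)\ge-\alpha$ throughout $\mathcal Z\cap I$. So (15) holds at the points of $\mathcal Z\cap I$ covered by (16). At a point covered by (17) with $\Gamma\ne0$, part (ii) gives

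$$\operatorname{sign}(\Gamma)\,P\ge1/\alpha-e^H\ge1,$$

and (15) holds again. Where $\Gamma=0$ there is nothing to prove. Finally, $\deg P\le CH$ and $\|P\|_1\le\exp(CH^2)$, which closes the induction. □

4.3. *Proof of the estimation theorems.*

PROOF OF THEOREM 5. Choose an integer $N_0$ such that $|\Gamma(z)|\le C(1+\|z\|)^{N_0-1}$. Define

$$\widetilde\Gamma(r,z)=r^{N_0}\Gamma(z/r)\quad(r>0),\qquad\widetilde\Gamma(r,z)=0\quad(r\le0).$$

This function is continuous and semialgebraic on the cube of dimension $p=d+d'+1$. Fix $r=1/\max(R,L)$, and apply Theorem 7 to $\widetilde\Gamma$ with tolerance $\varepsilon r^{N_0}/(4L)$. Dividing the resulting inequality by $r^{N_0}$, we obtain

$$\Gamma(t,\theta)P(r,rt,r\theta)\ge|\Gamma(t,\theta)|-\varepsilon/(4L)\qquad(\|t\|\le R,\ \|\theta\|\le L).$$

Put $\varphi_v(x)=w(x)P(r,rB^Tx,r\theta_v)1_{D_R}(x)$. By (3) and the bounds $1\le w\le2$,

$$(f-v)\varphi_v\ge|f-v|-\varepsilon\bar\kappa/(2L).$$

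These are multipliers with error $\varepsilon/2$. Since $rR\le1$ and $r\|\theta_v\|\le1$, Proposition 1 bounds their norm by

$$A=2\sqrt{(\deg P)!}\,\|P\|_1\le\exp\{C\log^a(RL/\varepsilon)\}.$$

Proposition 2 gives the result once $n\ge(8A/\varepsilon)^4$. □

PROOF OF THEOREM 6. By (A-1) and (A-3), the range of $M$ is the column space of $B$. Suppose that $Y\perp\!\!\!\perp X\mid\Pi_SX$ for a subspace $S$, and let $u\perp S$. On almost every line parallel to $u$, the function $f_y$ is almost everywhere constant on the set where the density of $X$ is positive. A Lipschitz function has derivative zero almost everywhere on a level set. Hence $u^TMu=0$. It follows that $S$ contains the column space of $B$, which proves the first assertion.

By Theorem 5, we may assume that $n\ge\tau^{-2}$ and that $E\int e_y\,dP_X\le\tau^2$ for all $y$, where $e_y=|\hat f_y-f_y|1_{D_R}$. Let $x\in D_{R-1}$. The $j$th difference quotient of $f_y$ at $x$ lies in $[-L,L]$. Its distance from the truncated quotient of $\hat f_y$ is therefore at most

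$$e_y(x)/\tau+\min\{2L,\ e_y(x+\tau e_j)/\tau\}.$$

By the first part of (A-2), this has expectation at most $2\tau+2L^2\tau$. By the last part of (A-2), the quotient of $f_y$ differs from $\partial_jf_y$ by at most $L\tau$ in expectation.

Thus each coordinate of $G_i$ is within $5L^2\tau$, in expectation, of the corresponding coordinate of $\nabla f_{Y_i'}(X_i')1_{D_{R-1}}(X_i')$. Both vectors have norm at most $\sqrt mL$. Adding the sampling error of the exact gradients, we get

$$E\|\widehat M-M\|_F\le10m^{3/2}L^3\tau+L^2n^{-1/2}\le\delta^2\lambda/4.$$

With probability at least $1-\delta$, therefore, $\|\widehat M-M\|_F\le\delta\lambda/4$. On this event, Weyl's inequality gives $\hat d=d$.

Write $\Pi=BB^T$. We have $(I-\Pi)\widehat M\widehat\Pi=(I-\Pi)(\widehat M-M)\widehat\Pi$, and $\widehat M\ge\lambda/2$ on the range of $\widehat\Pi$. Hence

$$\|\widehat\Pi-\Pi\|_F=\sqrt2\,\|(I-\Pi)\widehat\Pi\|_F\le2\sqrt2\,\|\widehat M-M\|_F/\lambda\le\delta.\qquad\square$$

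The proof uses tameness only through the accuracy of the $\hat f_y$. For the single-index models of Proposition 4, a sample of polynomial size is therefore enough.

**5. A lower bound of the same form.** In this section, $C$ and $c$ denote positive constants that depend only on $d$.

5.1. *Main result.* A *statistical query algorithm* [18] does not see individual observations. It adaptively chooses measurable functions $\psi(x,y)\in[-1,1]$. For each one it receives a number within a given *tolerance* of $E[\psi(X,Y)]$. It may be randomized, and its computation is otherwise unrestricted.

THEOREM 10. *Let $d=2J$ with $J\ge1$. There are a Lipschitz piecewise linear function $g:\mathbb R^d\to[0,1]$ and a constant $c>0$ such that the following holds for all large $m$, with $K=\lfloor c(\log m)^{2^{J-1}}\rfloor$.*

*There are laws $P_B$ of $(X,Y)$, indexed by $B\in\mathbb S^m_d$, with $Y\in\{0,1\}$ and $f(X)=P(Y=1\mid X)=g(B^TX)$. Under each of them, $X$ has mean zero and covariance $\Lambda^2I$, where $1\le\Lambda\le(\log m)^C$. Consider any algorithm that makes at most $m^{K/10}$ queries of tolerance $m^{-K/10}$.*

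(i) *If the algorithm returns a function $\hat f:\mathbb R^m\to[0,1]$, then for some $B$ and some valid answers, $\int_{D_m}|\hat f-f|\,dP_X\ge m^{-1/2}$ with probability at least $1/2$.*

(ii) *If $d=2$, every $P_B$ satisfies (A-1)–(A-3) with $k_{\mathcal Y}(y,y')=y$ and $R=L=1/\lambda=m$. If the algorithm returns an orthogonal projection $\widehat\Pi$, then for some $B$ and some valid answers, $\|\widehat\Pi-BB^T\|_F\ge1$ with probability at least $1/2$.*

Any continuous semialgebraic link is tame, with $d'=1$ and $\Gamma(t,\theta)=g(t)-\theta$. Theorem 5 therefore applies to this family with $a=2^{d+2}$.

That upper bound also holds in the statistical query model. Truncate the series in the proof of Proposition 1 at the degree $K'$ of the multipliers. The resulting RKHS contains the multipliers with the same norm bound. It has an orthonormal basis of at most $(m+1)^{K'}$ functions, each bounded by one. Replace the increments in (4) by their expectations, computed coordinatewise by queries, with total error at most $1/N$ in norm. The proof of Proposition 2 then gives $S_i^2\le S_{i-1}^2+4S_{i-1}/N+4$, and the same conclusion follows with a larger constant. Since $K'\le C\log^{a/2}(RL/\varepsilon)$, we obtain the two bounds displayed in the Introduction.

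5.2. *Proof of the lower bound.* For $z\in\mathbb R^2$, define

$$\chi(z)=\max\{z_2-2z_1,\ 3z_1-z_2,\ 0\},\qquad\gamma(z)=\max\{\min(z_1,z_2),\ -\chi(z)\}.$$

Then $|\gamma(z)|\le\|z\|_\infty$, and $\gamma$ vanishes on the cone generated by $(-1,-2)$ and $(-1,-3)$. Consider the grid

$$\mathcal G(k,\rho)=\{(\pm100^i\rho,\ \pm100^j\rho):0\le i,j\le k\}.$$

On this grid, $\gamma\ge\rho$ in the positive quadrant and $\gamma\le-\rho$ in the other three. In the third quadrant this uses the fact that $z_2/z_1$ is at most $1$ or at least $100$.

Write $t\in\mathbb R^d$ as $(z^1,\dots,z^J)$ with $z^j\in\mathbb R^2$. Let $h(t)$ be $\sum_j\gamma(z^j)$, truncated to the interval with endpoints $\pm\frac12(1-\|t\|_\infty)_+$. Our link is

$$g=\tfrac12+h.$$

The function $h$ vanishes outside $U=[-1,1]^d$. It equals $\sum_j\gamma(z^j)$ when $\|t\|_\infty\le r_0$, where $r_0=1/(4J)$.

The first lemma says that a polynomial which nearly follows the sign of $\gamma$ must be small at the corner.

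LEMMA 11. *Let $P$ be a polynomial on $\mathbb R^2$ of degree at most $k$, and let $A>0$. If $\gamma P\ge-A$ on $\mathcal G(k,\rho)$, then $|P(z)|\le3A/\rho$ for $\|z\|_\infty\le\rho$.*

PROOF. Write $P=\sum c_{ij}z_1^iz_2^j$, and assume $P\ne0$. Let $\beta$ be the maximum of $|c_{ij}|\rho^{i+j}100^{(i^2+j^2)/2}$, attained at $(i_0,j_0)$.

Take $|z_1|=100^{i_0}\rho$ and $|z_2|=100^{j_0}\rho$. The $(i_0,j_0)$ term of $P$ has modulus $\beta\,100^{(i_0^2+j_0^2)/2}$. The $(i,j)$ term is at most $100^{-\{(i-i_0)^2+(j-j_0)^2\}/2}$ times as large. Now

$$\Big(\sum_{l\in\mathbb Z}100^{-l^2/2}\Big)^2<3/2.$$

So $P(z)$ has the sign of its $(i_0,j_0)$ term, and $|P(z)|\ge\beta/2$.

We choose the signs of $z$ so that $\gamma P<0$. If $c_{i_0j_0}<0$, take $(+,+)$. If $c_{i_0j_0}>0$, take $(-,+)$ when $i_0$ is even, $(+,-)$ when $i_0$ is odd and $j_0$ is even, and $(-,-)$ when both are odd. Then $-A\le\gamma P\le-\rho\beta/2$, so $\beta\le2A/\rho$. For $\|z\|_\infty\le\rho$, it follows that

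$$|P(z)|\le\beta\sum_{i,j\ge0}100^{-(i^2+j^2)/2}\le3A/\rho.\qquad\square$$

We now iterate this lemma. Each additional pair of coordinates takes a square root of the logarithm of the bound.

LEMMA 12. *For every $K\ge2$, there is a finitely supported probability $\mu$ on $\{\|t\|_\infty\le r_0/2\}$ such that $\int hP\,d\mu=0$ for all polynomials $P$ of degree at most $K$. On its support, $|h|\ge e^{-CK}$. Moreover, $\mu$ gives mass at least $1/8$ to a point $t^*=(\rho,\rho,0,\dots,0)$ with*

$$h(t^*)=\rho\ge\exp(-CK^{2^{1-J}}).$$

PROOF. Let

$$\mathcal F=\{u(-1,-2)+u'(-1,-3):0\le u,u'\le r_0/10\}.$$

The function $\gamma$ vanishes on $\mathcal F$. Markov's inequality for derivatives states that $\|p'\|_\infty\le2K^2\|p\|_\infty/b$ on $[0,b]$ for a polynomial $p$ of degree at most $K$. Apply it repeatedly in $u$ and $u'$, and note that $|u|+|u'|\le7\|z\|_\infty$ for $z=u(-1,-2)+u'(-1,-3)$. We find that the homogeneous part $p_l$ of degree $l$ of a bivariate polynomial $p$ of degree at most $K$ satisfies

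$$|p_l(z)|\le\frac{(C_0K^2\|z\|_\infty)^l}{l!}\,\sup_{\mathcal F}|p|,\qquad C_0=140/r_0. \tag{18}$$

Set $k_J=K$ and $\rho_J=100^{-K}r_0/2$. For $j=J-1,\dots,1$, set

$$k_j=\Big\lceil\sqrt{\log(7/\rho_{j+1})}\Big\rceil,\qquad\rho_j=\frac{100^{-k_j}e^{-k_j}}{C_0K^2}.$$

Then $\log(1/\rho_j)\le CK^{2^{j-J}}$ for every $j$. Let

$$\mathcal A=\bigcup_{j=1}^J\mathcal F^{j-1}\times\mathcal G(k_j,\rho_j)\times\{0\}^{J-j}.$$

This compact set lies in $\{\|t\|_\infty\le r_0/2\}$. On its $j$th piece, $h(t)=\gamma(z^j)$, and so $|h|\ge\rho_j$.

Suppose that $\deg P\le K$ and $hP\ge-1$ on $\mathcal A$. We claim that, for each $j$,

$$|P|\le7/\rho_j\qquad\text{on }\mathcal F^{j-1}\times\{\|z\|_\infty\le\rho_j\}\times\{0\}^{J-j}. \tag{19}$$

For $j=J$ this follows from Lemma 11. Assume it for $j+1$. Fix $z^1,\dots,z^{j-1}\in\mathcal F$, and put $p(z)=P(z^1,\dots,z^{j-1},z,0,\dots,0)$. Then $|p|\le7/\rho_{j+1}\le e^{k_j^2}$ on $\mathcal F$.

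Let $\bar p=\sum_{l\le k_j}p_l$. By (18), for $\|z\|_\infty\le100^{k_j}\rho_j$,

$$|p(z)-\bar p(z)|\le e^{k_j^2}\sum_{l>k_j}\frac{e^{-k_jl}}{l!}\le1.$$

Hence $\gamma\bar p\ge-2$ on $\mathcal G(k_j,\rho_j)$. Lemma 11 gives $|p|\le6/\rho_j+1\le7/\rho_j$ for $\|z\|_\infty\le\rho_j$, which proves (19). In particular, $P(t^*)\le7/\rho$ with $\rho=\rho_1$.

Now work in the dual of the space of polynomials of degree at most $K$. Let $\mathcal C$ be the convex hull of zero and the functionals $P\mapsto h(t)P(t)$, $t\in\mathcal A$. It is compact. The functional $P\mapsto-\rho P(t^*)/7$ belongs to $\mathcal C$. Otherwise a separating polynomial, suitably scaled, would satisfy $hP\ge-1$ on $\mathcal A$ and $P(t^*)>7/\rho$.

There is thus a finitely supported measure $\mu'$ on $\mathcal A$, of mass at most one, with

$$\int hP\,d\mu'=-h(t^*)P(t^*)/7\qquad(\deg P\le K).$$

Normalizing $\mu'+\delta_{t^*}/7$ gives $\mu$. □

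The next lemma hides this measure in a law that resembles a Gaussian. Let $\phi_\Lambda$ be the $N(0,\Lambda^2I_d)$ density.

LEMMA 13. *Let $K\ge2$ and $\Lambda=10(K+1)^2$. There is a probability density $\nu$ on $\mathbb R^d$ with the following properties.*

(a) *For every polynomial $P$ of degree at most $K$, we have $\int P\nu=\int P\phi_\Lambda$ and $\int Ph\nu=0$.*

(b) *We have $\nu\le e^{CK}\phi_\Lambda$, and $\int|\nu(t+u)-\nu(t)|\,dt\le e^{CK}\|u\|$ for all $u$.*

(c) *There is a cube centered at $t^*$, of half-width less than $\rho$, on which $h\ge\rho/2$ and $\nu$ is at least $\Lambda^{-d}/12$ times the uniform density of the cube.*

The proof is given in the Appendix.

PROOF OF THEOREM 10. Under $P_B$, let $B^TX$ have density $\nu$. Let the component of $X$ orthogonal to $B$ be independent of $B^TX$ and Gaussian, with variance $\Lambda^2$ in every direction. Let $P(Y=1\mid X)=g(B^TX)$. The mean and covariance of $X$ follow from (a).

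Under a reference law $P_0$, let $X\sim N(0,\Lambda^2I_m)$ and let $Y$ be an independent fair coin. The likelihood ratio is

$$\mathcal L_B(x,y)=r_y(B^Tx),\qquad r_y=\{1+2(2y-1)h\}\,\nu/\phi_\Lambda.$$

By (a), the Hermite expansion of $r_y-1$ begins at degree $K+1$. By (b), its squared norm in $L^2(\phi_\Lambda)$ is at most $e^{CK}$.

Hermite polynomials of $B^TX$ and of $B'^TX$ are uncorrelated under $P_0$ if their degrees differ. If both have degree $l$, their correlation is at most $\|B^TB'\|^l$ in modulus. In $L^2(P_0)$, therefore,

$$|\langle\mathcal L_B-1,\mathcal L_{B'}-1\rangle|\le e^{CK}\|B^TB'\|^{K+1}.$$

Let $B$ and $B'$ be independent and uniform on $\mathbb S^m_d$. Each entry of $B^TB'$ has $2l$th moment at most $(2l/m)^l$. Hence $E\|B^TB'\|^{2K+2}\le(CK/m)^{K+1}$.

For a fixed query $\psi$, put $\Delta_B=\langle\mathcal L_B-1,\psi\rangle$. The Cauchy–Schwarz inequality in $L^2(P_0\otimes P_0)$ gives, for large $m$,

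$$E\Delta_B^2\le\big(E\langle\mathcal L_B-1,\mathcal L_{B'}-1\rangle^2\big)^{1/2}\le e^{CK}(CK/m)^{(K+1)/2}\le m^{-K/3}.$$

Consequently,

$$\Pr(|\Delta_B|>m^{-K/10})\le m^{-2K/15}. \tag{20}$$

Fix the random bits of the algorithm, and answer each query by its expectation under $P_0$. The queries and the output then do not depend on $B$. By (20) and a union bound, all these answers are valid for $P_B$, except on a set of $B$ whose probability tends to zero. For the exceptional $B$, we answer truthfully from the first invalid query onward. It now suffices to show that a fixed output fails for all $B$ outside a set of vanishing probability. Averaging over the random bits then produces the required $B$.

For (i), apply (20) to $\psi=(2y-1)(2\hat f(x)-1)$, which has mean zero under $P_0$. Abbreviate $h(B^TX)$ to $h$. For most $B$ we obtain

$$m^{-K/10}\ge E[h(\hat f-\tfrac12)]\ge E[h^2]-\tfrac12E|\hat f-f|.$$

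By (c), $E[h^2]\ge\Lambda^{-d}\rho^2/48$. By Lemma 12, this is at least $m^{-1/4}$ for large $m$, provided that the constant $c$ in the definition of $K$ is small. Hence $E|\hat f-f|\ge m^{-1/4}$. Since $\Pr(\|X\|>m)\le\Lambda^2/m$, assertion (i) follows.

For (ii), let $d=2$, so that $K\le c\log m$. Assumption (A-1) is immediate. Assumption (A-2) holds with $L=e^{CK}\le m$ for small $c$, by (b) and the remark on piecewise linear functions in Section 4.1.

On the cube in (c), we have $h=\min(t_1,t_2)$. Its gradient is $e_1$ on one half of the cube and $e_2$ on the other. Given $B^TX$ in this cube, $\|X\|\le m-1$ with probability at least $1/2$. Thus $M\ge(\Lambda^{-2}/48)BB^T$, and (A-3) holds with $\lambda=1/m$.

Finally, a projection whose rank is not two is at Frobenius distance at least one from every $BB^T$. For a fixed projection of rank two,

$$\|\widehat\Pi-BB^T\|_F^2=4-2\operatorname{Tr}[\widehat\Pi BB^T],\qquad E\operatorname{Tr}[\widehat\Pi BB^T]=4/m.$$

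The distance is therefore at least one for all $B$ outside a set of vanishing probability. □

**6. Conclusions.** For tame regressions, the conditions on the covariate that underlie inverse regression can be dropped at a quasi-polynomial computational price. No nonconvex criterion has to be minimized, and the structural dimension is obtained along with the subspace. For statistical query algorithms, this price cannot be reduced to a polynomial once there are two indices. For estimation of the regression, the power of the logarithm must grow exponentially with the number of indices.

Several questions remain. The powers $1+2^{d/2-1}$ and $2^{d+2}$ agree only in their exponential form. Our lower bound is confined to statistical queries, and it would be desirable to derive it from a standard hardness assumption. Logistic and other transcendental functions are allowed as outer transformations, but we do not know whether Theorem 7 extends to level sets defined with exponentials. Finally, our bounds depend on $\log R$. Removing the dependence on scale is closely related to learning intersections of halfspaces with no margin, for which only subexponential algorithms are known [1].

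## APPENDIX: EMBEDDING IN A GAUSSIAN LAW

PROOF OF LEMMA 13. We first smooth the measure $\mu$ of Lemma 12. Since $h$ is Lipschitz, there is $b=e^{-CK}<\rho$ such that

$$|h(s)-h(t)|\le|h(t)|/2\qquad\text{whenever $t$ is an atom of $\mu$ and }\|s-t\|_\infty\le b.$$

We take $b$ small enough that these cubes lie in $U$. Let $u_b$ be the uniform density on $[-b,b]^d$, and put

$$\tilde\mu(s)=\sum_t\mu(\{t\})\,\frac{h(t)}{h(s)}\,u_b(s-t).$$

The ratios lie in $[2/3,2]$, so $\tilde\mu$ is nonnegative and has mass at most two. Moreover, $h\tilde\mu=(h\mu)*u_b$. Convolution preserves the space of polynomials of degree at most $K$, so $\int Ph\tilde\mu=0$ for all such $P$.

Next we correct the moments, using only the region where $h=0$. Let $W=[-\Lambda,\Lambda]^d$ and

$$\xi=\phi_\Lambda1_U-\Lambda^{-d}\tilde\mu,$$

so that $\int|\xi|\le3\Lambda^{-d}$. Let $Q$ be the polynomial of degree at most $K$ such that

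$$\int_{W\setminus U}PQ=\int P\xi\qquad(\deg P\le K).$$

Expansion in Legendre polynomials gives

$$\sup_WQ^2\le(K+1)^{2d}|W|^{-1}\int_WQ^2.$$

It follows that $\int_UQ^2\le10^{-d}\int_WQ^2$. Therefore

$$\sup_WQ^2\le\frac{2(K+1)^{2d}}{|W|}\int_{W\setminus U}Q^2=\frac{2(K+1)^{2d}}{|W|}\int Q\xi\le6\cdot20^{-d}\Lambda^{-d}\sup_W|Q|.$$

For $d\ge2$, this gives $\sup_W|Q|\le(2\pi e)^{-d/2}\Lambda^{-d}=\min_W\phi_\Lambda$. The function

$$\nu=\Lambda^{-d}\tilde\mu+\phi_\Lambda1_{U^c}+Q1_{W\setminus U}$$

is thus nonnegative. It has the moments of $\phi_\Lambda$ up to degree $K$, and in particular it is a probability density. Since $h\nu=\Lambda^{-d}h\tilde\mu$, property (a) holds. Property (c) follows from $\mu(\{t^*\})\ge1/8$.

For (b), note that $\nu\le2\phi_\Lambda$ outside $U$, and that $\nu\le Cb^{-d}\phi_\Lambda$ on $U$. It remains to bound the variation of $\nu$. The ratios $h(t)/h(s)$ have Lipschitz constant at most $C/b$ on their cubes, so $\tilde\mu$ has variation at most $C/b$. The function $\phi_\Lambda1_{U^c}$ has variation at most $C$. Markov's inequality for derivatives gives $\|\nabla Q\|\le CK^2\Lambda^{-1}\sup_W|Q|$ on $W$, so $Q1_{W\setminus U}$ also has variation at most $C$, including its jumps. The variation of $\nu$ is therefore at most $e^{CK}$, which gives the bound on translates. □
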